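\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\agealgebra}{{\K.\mathcal A}}
\newcommand{\sym}{{\operatorname{Sym}}}
\newcommand{\dvect}{{\mathbf{d}}}
\newcommand{\suchthat}{{\ :\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\title[Finite generation of age algebras]
{Relational structures with a finite monomorphic decomposition:\\
  a short proof of the finite generation criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

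\begin{document}

\begin{abstract}
  The \emph{age algebra} of a relational structure $R$ is a graded
  algebra, due to P.~J.~Cameron, with a basis indexed by the
  isomorphism types of the finite restrictions of $R$.

  For $R$ with a finite monomorphic decomposition, Pouzet and Thi\'ery
  showed that this algebra is finitely generated exactly when the
  minimal decomposition is hereditary minimal, and that it is then a
  module of finite type over a deformed ring of symmetric polynomials.

  We give a short and self-contained proof of their theorem. Both
  directions use one invariant of a finite structure, the size of its
  largest monomorphic part. Leading monomials, layers and chains are
  not needed.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{profile} of a relational structure $R$ sends an integer $n$
to the number of isomorphism types of $n$-element restrictions of $R$.
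Cameron realized it as the Hilbert function of a commutative graded
algebra, first for permutation groups~\cite{Cameron.1981} and then in
general~\cite{Cameron.1997}. This is the \emph{age algebra}
$\agealgebra(R)$. When it is finitely generated, the profile is
eventually a quasi-polynomial, so one would like to read finite
generation off the structure. The following is known.
\begin{itemize}
\item For a permutation group, the algebra is finitely generated as
  soon as the profile is bounded by a polynomial (Falque and
  Thi\'ery~\cite{FT}).
\item If $R$ has a finite monomorphic decomposition, its profile is
  eventually a quasi-polynomial, although the algebra may fail to be
  finitely generated (Pouzet and Thi\'ery~\cite{PT1}).
\item For such an $R$, finite generation holds if and only if no union
  of two distinct infinite blocks of the minimal decomposition induces
  a monomorphic structure (Pouzet and Thi\'ery~\cite[Theorem~2.5]{PT2};
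  we follow the text and numbering of the arXiv version).
\end{itemize}

This paper gives a new proof of the last result, including its
statement on the module structure
(Theorem~\ref{theorem.finiteGeneration}). The only earlier proof that
we know of is the one in~\cite{PT2}. There, sufficiency is obtained by
the method of Garsia and Stanton~\cite{GS}. Monomials are totally
ordered, and leading monomials are sorted by their chains of layers.
The layer addition lemma~\cite[Lemma~3.2]{PT1} attaches a monomial
ideal to each chain, Dickson's lemma is applied to each ideal, and an
induction on leading monomials concludes. Both directions also call on
Lemma~2.15 of~\cite{PT1}.

We work instead with the \emph{width} of a finite set, the size of the
largest monomorphic part of the structure it induces. Summing the sets
of size $iD$ and width at most $D$ gives an element $\theta_i$ of the
age algebra. For suitable $D$, these elements are polynomials whose only
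common zero is the origin. The \emph{whole} ambient polynomial ring is
then a module of finite type over $\K[\theta_1,\theta_2,\dots]$, and so
is its submodule $\agealgebra(R)$. In the other direction, comparing
widths gives at once the lower bound on the profile that is required.
From the literature we use only textbook commutative algebra.

Section~\ref{section.ageAlgebra} sets up blocks, widths and the
embedding of the age algebra in a polynomial ring, with proofs.
Section~\ref{section.finiteGeneration} treats an example, and then
states and proves the theorem. The example also shows that an
intermediate assertion of~\cite{PT2} is too strong; the theorem itself
is not affected.

Several ingredients are borrowed. The description of the blocks by an
equivalence relation is due to Oudrar and Pouzet~\cite{OP}. The
polynomial embedding, the idea of deforming the symmetric polynomials
in the $x^D$, and the nilpotency argument for necessity are
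from~\cite{PT2}. Lemma~\ref{lemma.width} below is an elementary
substitute for \cite[Lemma~2.15]{PT1}. Deducing module finiteness from
the absence of common zeros goes back to Hilbert~\cite{Hilbert}, and
passing from there to a subalgebra is the argument of
Noether~\cite{Noether}. Our contribution is to observe that the width
makes these classical arguments apply to age algebras.

\section{On the blocks and age algebra of a relational structure}
\label{section.ageAlgebra}

\subsection{Monomorphic decompositions and width}

Let $R$ be a relational structure, of arbitrary signature, on a set
$E$. For finite $A,A'\subseteq E$, write $A\approx A'$ if the
restrictions $R_{\restriction A}$ and $R_{\restriction A'}$ are
isomorphic; the classes of $\approx$ are the \emph{orbits}. We
abbreviate $F\cup\{a\}$ to $F+a$.

A set $H\subseteq E$ is \emph{monomorphic} if any two of its finite
subsets of the same size are isomorphic. More strongly, a subset $B$ of
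$W\subseteq E$ is a \emph{monomorphic part} of $R_{\restriction W}$ if
$A\approx A'$ for all finite $A,A'\subseteq W$ with $|A|=|A'|$ and
$A\setminus B=A'\setminus B$. A \emph{monomorphic decomposition} is a
partition into monomorphic parts.

For $a,b\in W$, set $a\simeq_W b$ if $F+a\approx F+b$ for every finite
$F\subseteq W\setminus\{a,b\}$.

\begin{lemma}[Oudrar--Pouzet~\cite{OP}]
  The relation $\simeq_W$ is an equivalence. A subset of $W$ is a
  monomorphic part of $R_{\restriction W}$ if and only if its elements
  are pairwise equivalent.
\end{lemma}
\begin{proof}
  Let $a\simeq_W b\simeq_W c$ be distinct, and let
  $F\subseteq W\setminus\{a,c\}$ be finite. If $b\notin F$, then
  $F+a\approx F+b\approx F+c$. Otherwise, with $G:=F\setminus\{b\}$,
  \[
    F+a=G+a+b\approx G+a+c\approx G+b+c=F+c .
  \]
  This proves transitivity. Elements of a monomorphic part are
  equivalent by definition. Conversely, two finite sets of equal size
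  which agree outside $B$ are linked by a sequence of exchanges of one
  element of $B$ for another. If the elements of $B$ are equivalent,
  each exchange preserves the orbit.
\end{proof}

We call the classes of $\simeq_W$ the \emph{blocks} of $W$. By the
lemma, they form the coarsest monomorphic decomposition of
$R_{\restriction W}$, called the \emph{minimal} one. The \emph{width}
$w(A)$ of a nonempty finite set $A$ is the size of its largest block.
The next three properties are immediate from the definitions.

\begin{fact}\label{fact.blocks}\leavevmode
  \begin{enumerate}[(i)]
  \item Every subset of a block of $W$ is monomorphic.
  \item If $A\subseteq W$, the trace on $A$ of a block of $W$ lies in
    a single block of $A$.
  \item If $A\approx A'$, then $w(A)=w(A')$.
  \end{enumerate}
\end{fact}

From now on, $R$ has a finite monomorphic decomposition. The blocks
$(E_x)_{x\in X}$ of $E$ are therefore finite in number. Let $X_\infty$
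index the infinite ones, and let $k:=|X_\infty|$. For finite $A$, put
$\dvect(A):=(|A\cap E_x|)_{x\in X}$. Changing the trace on one block at
a time, we get
\begin{equation}\label{eq.d}
  \dvect(A)=\dvect(A')\ \Longrightarrow\ A\approx A' .
\end{equation}
In particular, the profile takes finite values. By
Fact~\ref{fact.blocks}~(ii),
\begin{equation}\label{eq.w}
  |A\cap E_x|\leq w(A)\qquad\text{for all } x\in X .
\end{equation}

\subsection{The age algebra inside a polynomial ring}

Fix a field $\K$ of characteristic $0$. The \emph{set algebra} consists
of the formal, possibly infinite, $\K$-linear combinations of finite
subsets of $E$ of bounded size. Two sets multiply to their union if
they are disjoint, and to $0$ otherwise. The \emph{age algebra}
$\agealgebra(R)$ is the subalgebra of those combinations whose
coefficients are constant on orbits. It is graded by size, and the
orbit sums form a basis.

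Identify each $x\in X$ with $\sum_{a\in E_x}\{a\}$, and let $P$ be the
subalgebra of the set algebra generated by these \emph{variables}. For
$\dvect\in\N^X$, expanding the product gives
\begin{equation}\label{eq.monomial}
  \prod_{x\in X}x^{d_x}
  =\Bigl(\prod_{x\in X}d_x!\Bigr)\sum_{A\suchthat\dvect(A)=\dvect}A .
\end{equation}
A monomial thus vanishes exactly when some $d_x$ exceeds $|E_x|$, and
the nonzero monomials are linearly independent. Together
with~\eqref{eq.d}, this yields
\[
  \agealgebra(R)\ \subseteq\ P
  \ \cong\ \K[X]\big/\bigl(x^{|E_x|+1}\suchthat x\notin X_\infty\bigr).
\]
For $S\subseteq X$, we write $x_S:=\prod_{x\in S}x$.

\section{Finite generation}
\label{section.finiteGeneration}

\subsection{The argument on an example}

\begin{example}\label{example.clique}
  Let $R$ be the disjoint union of an infinite clique $E_x$ and an
  infinite independent set $E_y$. These are the two blocks, and
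  $P=\K[x,y]$. All $2$-element sets have width at most $2$. The
  $4$-element sets of width at most $2$ are those with two vertices in
  each block. Summing these two families shows that
  \[
    \theta_1:=x^2+2xy+y^2\qquad\text{and}\qquad\theta_2:=x^2y^2
  \]
  belong to $\agealgebra(R)$. Their only common zero is the origin.
  Hence $\K[x,y]$ is a module of finite type over
  $\K[\theta_1,\theta_2]$, and so is $\agealgebra(R)$.

  The term $2xy$ cannot be avoided. For $D\geq2$, an independent set of
  size $D$ may have one vertex in $E_x$ or none, so
  $x^D+y^D\notin\agealgebra(R)$. For the same reason,
  $xy\notin\agealgebra(R)$. Thus the age algebra contains the symmetric
  polynomials in $x^D,y^D$ for no $D\geq1$.
\end{example}

\subsection{Combinatorial characterization}

\begin{definition}[\cite{PT2}]
  The decomposition $(E_x)_{x\in X}$ is \emph{hereditary minimal} if,
  for each $S\subseteq X_\infty$, the blocks of $\bigcup_{x\in S}E_x$
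  are the $E_x$ with $x\in S$.
\end{definition}

\begin{remark}\label{remark.pairs}
  As noted in~\cite{PT2}, this holds if and only if $E_x\cup E_y$ is not
  monomorphic whenever $x,y\in X_\infty$ are distinct. Indeed, a
  monomorphic $E_x\cup E_y$ violates the definition for $S=\{x,y\}$.
  Conversely, if $S$ violates it, then by Fact~\ref{fact.blocks} some
  block of $\bigcup_{x\in S}E_x$ contains a union $E_x\cup E_y$, which
  is therefore monomorphic.

  Call an integer $D\geq1$ \emph{separating} if each of these unions
  contains two non-isomorphic sets of the same size, this size being at
  most $D$. There are finitely many pairs, so the decomposition is
  hereditary minimal if and only if all large $D$ are separating.
\end{remark}

The ring $\sym(x^D,x\in X_\infty)$ of symmetric polynomials in the
$x^D$ is freely generated by the elements
$e_i:=\sum_{S\subseteq X_\infty,\,|S|=i}x_S^D$, for $1\leq i\leq k$. We
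make precise what it means to deform it.

\begin{definition}\label{definition.deformation}
  A \emph{triangular deformation} of $\sym(x^D,x\in X_\infty)$ is a
  subalgebra $\K[\theta_1,\dots,\theta_k]$ of $P$, where each $\theta_i$
  is homogeneous of degree $iD$ and
  \begin{enumerate}
  \item[(T1)] in the monomials of $\theta_i$, all exponents are at most
    $D$;
  \item[(T2)] $x_S^D$ has coefficient $1$ in $\theta_i$ for every
    $i$-element subset $S$ of $X_\infty$.
  \end{enumerate}
\end{definition}

A monomial of $\theta_i-e_i$ then involves either a variable outside
$X_\infty$ or more than $i$ variables. So it is smaller than every
monomial of $e_i$ in the order of~\cite{PT2}, and the deformation is
triangular for that order. We make no other use of the order.

\begin{theorem}[Pouzet--Thi\'ery]\label{theorem.finiteGeneration}
  For a relational structure $R$ with a finite monomorphic
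  decomposition, the following are equivalent:
  \begin{enumerate}[(a)]
  \item the minimal monomorphic decomposition of $R$ is hereditary
    minimal;
  \item $\agealgebra(R)$ is a finitely generated algebra;
  \item for some $D$, $\agealgebra(R)$ contains a triangular deformation
    of $\sym(x^D,x\in X_\infty)$, which is a free commutative algebra on
    $k$ generators and over which $\agealgebra(R)$ is a module of finite
    type.
  \end{enumerate}
  Moreover, every separating $D$ may be used in \textup{(c)}.
\end{theorem}

Clearly (c) implies (b). The implication (a) $\Rightarrow$ (c) rests on
two lemmas, one combinatorial and one algebraic.

\begin{lemma}\label{lemma.width}
  Let $D$ be separating and $\emptyset\neq S\subseteq X_\infty$. If $A$
  consists of $D$ points from each $E_x$ with $x\in S$, then $w(A)=D$.
\end{lemma}
\begin{proof}
  Otherwise some block of $A$ meets two distinct sets $E_x$ and $E_y$.
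  By Fact~\ref{fact.blocks}, this block contains
  $A':=A\cap(E_x\cup E_y)$, and $A'$ is monomorphic. By~\eqref{eq.d},
  every subset of $E_x\cup E_y$ of size at most $D$ is isomorphic to a
  subset of $A'$. Hence $D$ is not separating.
\end{proof}

\begin{lemma}\label{lemma.finite}
  Let $U=\K[\theta_1,\dots,\theta_k]$ be a triangular deformation. Then
  $P$ is a $U$-module of finite type, and the $\theta_i$ are
  algebraically independent.
\end{lemma}
\begin{proof}
  Let $I$ be the ideal of $P$ generated by the $\theta_i$. Take a prime
  ideal $\mathfrak p\supseteq I$, and let $S$ be the set of variables
  outside $\mathfrak p$. We have $S\subseteq X_\infty$, since the other
  variables are nilpotent. Suppose that $i:=|S|\geq 1$. A monomial of
  $\theta_i$ which is not in $\mathfrak p$ involves only the $i$
  variables of $S$ and has degree $iD$; by (T1) it equals $x_S^D$. By
  (T2), $\theta_i\equiv x_S^D\not\equiv0\pmod{\mathfrak p}$, which is
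  absurd. So $S$ is empty.

  The radical of $I$ is the intersection of the primes containing $I$.
  Every variable is therefore nilpotent modulo $I$, and for some $r$ the
  ideal $I$ contains all monomials of degree greater than $r$. Each of
  these can be written $\sum_i\theta_if_i$, with the $f_i$ homogeneous
  of smaller degree. By induction on the degree, the monomials of degree
  at most $r$ generate $P$ as a $U$-module.

  Finally, send the variables outside $X_\infty$ to $0$. The ring
  $\K[X_\infty]$, of transcendence degree $k$, is a module of finite
  type over the algebra generated by the images of
  $\theta_1,\dots,\theta_k$. These $k$ images are thus algebraically
  independent, and so are the $\theta_i$.
\end{proof}

\begin{proof}[Proof of \textup{(a)} $\Rightarrow$ \textup{(c)} of
  Theorem~\ref{theorem.finiteGeneration}]
  Take any separating $D$, and for $1\leq i\leq k$ set
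  \[
    \theta_i:=(D!)^i\sum_{|A|=iD,\ w(A)\leq D}A .
  \]
  The width is constant on orbits, so $\theta_i\in\agealgebra(R)$. In
  view of~\eqref{eq.monomial}, condition (T1) follows from~\eqref{eq.w}
  and condition (T2) from Lemma~\ref{lemma.width}. By
  Lemma~\ref{lemma.finite}, $U:=\K[\theta_1,\dots,\theta_k]$ is free and
  $P$ is a $U$-module of finite type. By Hilbert's basis theorem $U$ is
  Noetherian, so the submodule $\agealgebra(R)$ of $P$ is of finite type
  as well.
\end{proof}

\begin{proof}[Proof of \textup{(b)} $\Rightarrow$ \textup{(a)} of
  Theorem~\ref{theorem.finiteGeneration}]
  Suppose that (b) holds and (a) fails. By Remark~\ref{remark.pairs},
  $H:=E_x\cup E_y$ is monomorphic for some distinct $x,y\in X_\infty$.
  Pick $a\in E_x$ and $b\in E_y$. As $a\not\simeq_E b$, there is a finite
  $F\subseteq E\setminus\{a,b\}$ with $F+a\not\approx F+b$. Put
  $T:=F+a+b$, $t:=|T|$ and $R':=R_{\restriction H\cup T}$. We prove two
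  contradictory claims.

  \smallskip
  \noindent\textbf{Claim 1:} the profile of $R'$ is unbounded.

  For $p\geq q\geq0$, let $A$ be obtained by adding to $T$ exactly $p$
  new points of $E_x$ and $q$ new points of $E_y$. Because of $F$, the
  points $a$ and $b$ lie in different blocks of $A$. These blocks contain
  $A\cap E_x$ and $A\cap E_y$ respectively, so no block of $A$ meets both
  $E_x$ and $E_y$. Hence
  \[
    p\leq w(A)\leq p+t .
  \]
  Given $N$, take $p=(N+j)(t+1)$ and $q=(N-j)(t+1)$ for $j=0,\dots,N$.
  The $N+1$ resulting sets have the same size and distinct widths, so
  they lie in distinct orbits.

  \smallskip
  \noindent\textbf{Claim 2:} the profile of $R'$ is bounded.

  Sending to $0$ the sets not contained in $H\cup T$ is an algebra
  morphism from $\agealgebra(R)$ onto $\agealgebra(R')$. So
  $\agealgebra(R')$ is finitely generated, and we may take orbit sums as
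  generators. If an orbit of $R'$ contains no subset of $H$, all its
  members meet $T$, and the $(t+1)$-th power of its sum is $0$. Since $H$
  is monomorphic, there is just one other orbit in each degree $n$. Its
  sum is $e^n/n!$ minus finitely many orbit sums of the first kind, where
  $e$ is the sum of the singletons of $H\cup T$.

  Thus $\agealgebra(R')$ is generated by $e$ and finitely many
  homogeneous nilpotent elements. Only finitely many monomials in the
  latter are nonzero, say $M$, and they generate $\agealgebra(R')$ as a
  $\K[e]$-module. Every homogeneous component therefore has dimension at
  most $M$.
\end{proof}

\begin{remarks}
  (a) For a simple graph with a hereditary minimal decomposition, $D=2$
  is separating, because a set which is not monomorphic contains both an
  edge and a non-edge. Example~\ref{example.clique} shows that $D=1$ does
  not always suffice in (c).

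  (b) The generators $\overline e_i$ of~\cite{PT2} are obtained by
  summing only the sets isomorphic to those of Lemma~\ref{lemma.width}
  with $|S|=i$. These sets have width $D$, so after rescaling the
  $\overline e_i$ satisfy (T1) and (T2). Our proof applies to them
  without change.

  (c) In the course of the proof in~\cite{PT2}, it is asserted that the
  undeformed $e_i$ belong to the age algebra of the restriction of $R$ to
  its infinite blocks. Example~\ref{example.clique}, which has no finite
  block, shows that this can fail for every $D$. This is why
  Definition~\ref{definition.deformation} must allow correction terms
  whose variables all lie in $X_\infty$.
\end{remarks}

\end{document}
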